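\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\ve}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large {\bf Regular Electric Black Holes from Causal EMS Gravity}}

\vspace{30pt}

\underline{ABSTRACT}
\end{center}

We obtain non-extremal regular electric black holes, in closed form, in Einstein-Maxwell-scalar (EMS) theories with standard two-derivative kinetic terms, a finite positive gauge coupling and a non-negative potential. The charge is carried by the winding current of an $S^3$-valued scalar, so that no flux reaches the center. The metric and the matter fields are analytic everywhere, the maximal extension is geodesically complete, and the dominant energy condition holds. All perturbations propagate on the light cone of the metric. There is neither a ghost nor a gradient instability, a combination that is impossible for the regular black holes of nonlinear electrodynamics or of its auxiliary-scalar formulation. Every mass and charge with $0<|Q|\le M$ can be realized. With couplings that are only once differentiable at the vacuum, we also give the Reissner-Nordstr\"om black hole a smooth core without changing its exterior.

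\thispagestyle{empty}
\newpage
\tableofcontents
\newpage

\section{Introduction}

The singularity theorem of Penrose \cite{Penrose} assumes global hyperbolicity. A black hole with an inner horizon can therefore have a regular center while obeying the null energy condition, as the metrics of Bardeen \cite{Bardeen} and Hayward \cite{Hayward} show. The harder task is to find a sensible field theory that has such a metric as a solution.

The most studied candidate is nonlinear electrodynamics (NLED) \cite{ABG,Bronnikov,Dymnikova,FanWang}. A single-valued Lagrangian $L({\cal F})$, with ${\cal F}=\frac14F^2$ and a Maxwell weak-field limit, allows regular magnetic black holes but no electric ones \cite{Bronnikov}. Li and L\"u \cite{LiLu} removed this restriction by using an Einstein-Maxwell-scalar (EMS) theory with the matter Lagrangian
\be
L=-\phi^{-1}{\cal F}-V(\phi)\,,\label{aux}
\ee
where $\phi$ is auxiliary. They found explicit potentials that admit regular electric black holes at a critical value of the mass.

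It has since become clear that the cores of these solutions are pathological. De Felice and Tsujikawa showed that regular electric and magnetic black holes of NLED have a mode with negative squared angular speed near the center \cite{DT1}. They found no healthy example in several classes of theories with an additional propagating scalar \cite{DT2}; see also \cite{Ibadov}. The obstruction has been extended to dyons of general NLED \cite{CapuanoLongo} and to gauge couplings that depend on the Ricci scalar \cite{Zhou}. Moreover, causality of NLED implies the strong energy condition (SEC), which excludes regular black holes \cite{RussoTownsend}.

In this paper, we show that regular electric black holes do exist in causal theories of minimally coupled matter. For every mass and charge with $0<|Q|\le M$, we construct an EMS theory and a solution with the following properties.
\begin{itemize}
\item All kinetic terms are of the standard two-derivative form, with finite positive coefficients. The potential is non-negative, and the dominant energy condition (DEC) holds for all field configurations.
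\item The solution is static and asymptotically flat, with two non-degenerate horizons. The metric and all matter fields are analytic everywhere, including the center, and the maximal extension is geodesically complete.
\item The couplings and the solution are explicit in terms of elementary functions. The couplings are analytic on a neighborhood of all the scalar values that the solution takes or approaches.
\item All modes propagate on the metric light cone. There is no ghost, and the growth rate of linear perturbations is bounded independently of their wavelength.
\end{itemize}
To our knowledge, no non-extremal regular black hole with these properties was known.

The main idea concerns the source of the charge. In the no-go results above the Maxwell equation is source-free, so the full flux passes through arbitrarily small spheres. We let a smooth current carry the charge instead. The obvious carrier, a charged scalar, is incompatible with a smooth inner horizon \cite{CaiLiYang}. We use the Goldstone-Wilczek winding current \cite{GW} of an $S^3$ sigma model, coupled to the vector field as in the $\omega$-stabilized Skyrmion \cite{AdkinsNappi}. We then reconstruct the couplings from the solution, in the spirit of \cite{Bronnikov,FanWang,LiLu}, starting from the metric of Dymnikova \cite{Dymnikova}.

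Hedgehog fields have appeared in this subject before. Bahamonde \cite{Bahamonde} obtained a neutral regular geometry from a triplet of fixed modulus with a nonlinear kinetic function, but that triplet is not smooth at the center. Gravitating monopoles at the threshold of collapse were found numerically to have a nonsingular interior behind a degenerate horizon \cite{LueWeinberg}. Distributed charge has also been used in fluid models with a charged surface layer \cite{LemosZanchin}.

In section 2, we explain what goes wrong in \eqref{aux} and introduce the new theory. In section 3, we construct the black holes and their couplings. In section 4, we study the perturbations, and show how the mass and charge can be made integration constants of a single action. In section 5, we resolve the Reissner-Nordstr\"om (RN) black hole smoothly. Section 6 contains the conclusions, and the appendix proves the inequalities and the geodesic completeness used in section 3.

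Our stability result concerns ghost and gradient instabilities, which are the criteria used in \cite{DT1,DT2,CapuanoLongo}. We do not prove the absence of instabilities with finite growth rate, and we do not address mass inflation.

\section{From auxiliary to propagating scalars}

\subsection{The obstruction at the core}

In an electric background of $L({\cal F})$, one photon polarization has the squared angular speed \cite{DT1,DT2}
\be
c_\Omega^2=\frac{L_{\cal F}}{L_{\cal F}+2{\cal F}L_{\cal FF}}=-\frac{rE'}{2E}\,.
\ee
Here $E$ is the electric field, a prime denotes $d/dr$, and the second equality follows from the Gauss law $L_{\cal F}E\propto r^{-2}$. In the regular solutions of \eqref{aux}, $|E|$ rises from zero at the center. Thus $c_\Omega^2<0$ in the core, and the multipole $\ell$ grows at a rate proportional to $\ell$. In addition, the coefficient $\phi^{-1}$ of the Maxwell term diverges at the center.

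Giving $\phi$ a kinetic term would change the characteristics, but it would not cure the divergence. As long as the flux is conserved, the electric energy density is proportional to $\phi/r^4$, so $\phi$ must vanish at a regular center. We therefore need both propagating scalars and a current.

\subsection{The theory}

We take a real scalar $\sigma$ and a unit four-vector $\Phi^A=(\Phi^0,\vec\Phi)\in S^3$, with the action
\be
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\Big(R-W^{-1}F_{\mu\nu}F^{\mu\nu}-2\eta^2\big((\partial\sigma)^2+(\partial\Phi^A)^2\big)-2V\Big)+e\int A\wedge\Phi^*\omega\,.\label{action}
\ee
Here $F=dA$, $\eta$ and $e$ are constants, and $W>0$ and $V\ge0$ are functions of $(\sigma,\Phi^0)$. The three-form $\omega$ is the volume form of $S^3$, normalized to unit total volume. The last term can be written as $e\int\sqrt{-g}\,A_\mu B^\mu$, where the winding current $B^\mu$ is dual to $\Phi^*\omega$. This current is identically conserved, so the theory is gauge invariant. The function $W$ plays the role of $\phi$ in \eqref{aux}. In our units the RN metric function is $1-2M/r+Q^2/r^2$.

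Let $\varphi^I$ be coordinates on the target $\mathbb R\times S^3$, and let $\gamma_{IJ}$ be its product metric. The equations of motion are
\begin{align}
\delta A_\mu:&\quad \nabla_\nu(W^{-1}F^{\mu\nu})=4\pi eB^\mu\,,\nn\\
\delta\varphi^I:&\quad \eta^2\gamma_{IJ}{\cal D}^\mu\partial_\mu\varphi^J=\tfrac12\partial_IV-\tfrac14W^{-2}\partial_IW\,F^2+e\,{\cal T}_I\,,\label{eom}\\
\delta g_{\mu\nu}:&\quad G_{\mu\nu}=\frac2W\big(F_{\mu\rho}F_\nu{}^\rho-\tfrac14g_{\mu\nu}F^2\big)+2\eta^2\gamma_{IJ}\big(\partial_\mu\varphi^I\partial_\nu\varphi^J-\tfrac12g_{\mu\nu}\partial\varphi^I\!\cdot\partial\varphi^J\big)-Vg_{\mu\nu}\,,\nn
\end{align}
where ${\cal D}$ is the sigma-model covariant derivative and ${\cal T}_I$ is a constant multiple of $\epsilon^{\mu\nu\rho\lambda}F_{\mu\nu}\,\omega_{IJK}\partial_\rho\varphi^J\partial_\lambda\varphi^K$. The winding term is independent of the metric and does not enter the Einstein equation. Each of the three sources in that equation obeys the DEC, and hence so does their sum, for any field configuration.

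\subsection{Static and spherically-symmetric equations}

We consider the electric hedgehog ansatz
\begin{align}
ds^2&=-N(r)^2f(r)\,dt^2+\frac{dr^2}{f(r)}+r^2d\Omega_2^2\,,\qquad A=a(r)\,dt\,,\nn\\
\sigma&=\sigma(r)\,,\qquad \Phi^A=\big(\cos\alpha(r),\ \vec n\,\sin\alpha(r)\big)\,,
\end{align}
where $\vec n$ is the radial unit vector, $\alpha(0)=0$ and $\alpha(\infty)=\pi$. We choose the orientation so that the winding number is $+1$. The charge inside radius $r$ is then
\be
q(\alpha)=\frac{e}{\pi}\big(\alpha-\sin\alpha\cos\alpha\big)\,,\label{qdef}
\ee
which grows as $r^3$ near the center and tends to $Q=e$ at infinity. It is useful to define
\be
k=\sigma'^2+\alpha'^2\,,\qquad s=\frac{\sin^2\alpha}{r^2}\,,\qquad \ve=\frac{Wq^2}{r^4}\,,\qquad D=r\frac{d}{dr}\,.\label{defs}
\ee

After integrating over the angles, the matter Lagrangian is
\be
\frac{r^2a'^2}{2NW}-a'q(\alpha)-\tfrac12Nr^2\big(\eta^2fk+2\eta^2s+V\big)\,.
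\ee
The Maxwell equation says that $r^2a'/(NW)-q$ is constant. This constant would be a point charge at the center, and we set it to zero:
\be
a'=\frac{NWq}{r^2}\,.\label{gauss}
\ee
The equations for $\sigma$ and $\alpha$ become ${\cal E}_\sigma={\cal E}_\alpha=0$, where
\be
{\cal E}_\sigma=\eta^2\Box\sigma-\tfrac12\partial_\sigma\Big(V+\frac{Wq^2}{r^4}\Big),\qquad
{\cal E}_\alpha=\eta^2\Big(\Box\alpha-\frac{\sin2\alpha}{r^2}\Big)-\tfrac12\partial_\alpha\Big(V+\frac{Wq^2}{r^4}\Big),\label{scalareq}
\ee
and $\Box\chi=(Nr^2f\chi')'/(Nr^2)$. The radial Maxwell equation is trivial. The angular Maxwell equations and the equations for $\vec n$ hold by symmetry, because $S^2$ has no nonzero rotationally invariant tangent vector field.

With $\nu=N'/N$, the nontrivial Einstein equations are
\begin{align}
-G^t{}_t&=\frac{1-f-rf'}{r^2}=\ve+\eta^2fk+2\eta^2s+V\,,\nn\\
G^r{}_r-G^t{}_t&=\frac{2f\nu}{r}=2\eta^2fk\,,\nn\\
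G^\theta{}_\theta&=\frac{f''}{2}+\frac{f'}{r}+f\Big(\nu'+\nu^2+\frac{\nu}{r}\Big)+\frac32f'\nu=\ve-\eta^2fk-V\,.
\end{align}
We solve them for $\nu$, for $\ve$, and for the on-shell value $\bar V(r)$ of the potential:
\begin{align}
\nu&=\eta^2rk\,,\label{nueq}\\
\ve&=\ve_f+\eta^2\big(fj+\tfrac34kDf-s\big)\,,\label{epseq}\\
\bar V&=V_f-\eta^2\big(f(j+k)+\tfrac34kDf+s\big)\,,\label{Veq}
\end{align}
where
\be
\ve_f=\frac{f''}{4}+\frac{1-f}{2r^2}\,,\qquad V_f=\frac{2-(r^2f)''}{4r^2}\,,\qquad j=k+\tfrac12Dk+\tfrac12\eta^2r^2k^2\,.\label{jdef}
\ee
When these equations hold, the radial component of the Bianchi identity gives
\be
0=\eta^2\Big(fk'+2f'k+2\nu fk+\frac{4fk}{r}-\frac{2(r^2s)'}{r^2}\Big)-\frac{(r^4\ve)'}{r^4}-\bar V'=2\big(\sigma'{\cal E}_\sigma+\alpha'{\cal E}_\alpha\big)\,.\label{bianchi}
\ee
Thus only one of the two scalar equations needs to be imposed.

\section{Constructing the regular electric black holes}\label{sec:main}

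\subsection{The setup}

We first choose the profiles $\sigma$, $\alpha$ and $f$. Equations \eqref{nueq}--\eqref{Veq} then determine $N$, together with the values of $W$ and $V$ on the curve that the solution traces in the $(\sigma,\Phi^0)$ plane. The remaining scalar equation fixes the slope of $V$ across that curve. The difficulty is to obtain $W>0$ and $V\ge0$, with both functions analytic at the two ends of the curve.

The solution has a length scale $b$, which we set to 1 for now, and two dimensionless parameters in the ranges
\be
0<\eta\le\tfrac1{16}\,,\qquad z\ge6\,.\label{range}
\ee
We take
\be
\sigma=\frac{1}{\sqrt{1+r^2}}\,,\qquad \tan\frac{\alpha}{2}=2r\sqrt{1+r^2}\,,\qquad f=1-zh\,,\qquad h=h_0+\eta^2h_1\,,\label{profiles}
\ee
with
\be
h_0=\frac12\Big(\frac{\arctan r}{r}-\frac{1}{1+r^2}\Big)\,,\qquad h_1=\frac{3\pi}{8}\frac{r^2}{(1+r^2)^{5/2}}\,.\label{hdef}
\ee
The function $h_0$ is the profile of \cite{Dymnikova}. The reason for adding $h_1$ will appear shortly.

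We use $\sigma$ as the radial variable, so that infinity is at $\sigma=0$, the center is at $\sigma=1$, and
\be
r^2=\frac{1-\sigma^2}{\sigma^2}\,,\qquad D=-\sigma(1-\sigma^2)\,\partial_\sigma\,.
\ee
In this section, an analytic function of $\sigma$ means one that is real analytic on an open interval containing $[0,1]$. Near $\sigma=1$, this is the same as an even analytic function of $r$. From \eqref{profiles} we find
\begin{gather}
\alpha'=\frac{4\sigma^3}{2-\sigma^2}\,,\qquad \frac{\sin\alpha}{r}=\frac{4\sigma^3}{(2-\sigma^2)^2}\,,\qquad \cos\alpha=c(\sigma)\equiv\frac{2\sigma^4}{(2-\sigma^2)^2}-1\,,\nn\\
k=\sigma^4(1-\sigma^2)+\frac{16\sigma^6}{(2-\sigma^2)^2}\,,\qquad s=\frac{16\sigma^6}{(2-\sigma^2)^4}\,,\label{insigma}\\
h_0=\frac12\Big(\frac{\sigma\arccos\sigma}{\sqrt{1-\sigma^2}}-\sigma^2\Big)\,,\qquad h_1=\frac{3\pi}{8}\sigma^3(1-\sigma^2)\,.\nn
\end{gather}
All of these are analytic functions of $\sigma$, and so are $r^2k$ and $j$. Integrating \eqref{nueq} with $N(\infty)=1$ gives
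\be
\log N=-\eta^2\Big(\frac{\sigma^2}{2}-\frac{\sigma^4}{4}+\frac{8\sigma^2}{2-\sigma^2}+8\log\big(1-\tfrac12\sigma^2\big)\Big)\,.\label{Nsol}
\ee

\subsection{Positivity of the sources}

The first terms of \eqref{epseq} and \eqref{Veq} are
\begin{align}
\ve_f&=z\big(\sigma^4(1-\sigma^2)+\eta^2\ve_1\big)\,,&\ve_1&=\tfrac{15\pi}{32}\,\sigma^5(1-\sigma^2)(7\sigma^2-2)\,,\nn\\
V_f&=z\big(\sigma^6+\eta^2V_1\big)\,,&V_1&=\tfrac{3\pi}{32}\,\sigma^5(2-25\sigma^2+35\sigma^4)\,.
\end{align}
The full sources can therefore be written as
\be
\ve=z\,\sigma^4(1-\sigma^2)(1+\eta^2X)\,,\qquad \bar V=z\,\sigma^6(1+\eta^2Y)\,,\label{sources}
\ee
where
\be
X=\frac{\ve_1-hj-\frac34kDh+(j-s)/z}{\sigma^4(1-\sigma^2)}\,,\qquad
Y=\frac{V_1+h(j+k)+\frac34kDh-(j+k+s)/z}{\sigma^6}\,.\label{XY}
\ee

We now check that $X$ and $Y$ have no poles. At $\sigma=1$ we have $\ve_1=h=Dh=0$ and $j=k=s=16$, so the numerator of $X$ vanishes there. As $\sigma\to0$, we have
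\begin{gather}
k=\sigma^4+O(\sigma^6)\,,\qquad j=-\sigma^4+O(\sigma^6)\,,\qquad s=O(\sigma^6)\,,\nn\\
h=\tfrac{\pi}{4}\sigma+O(\sigma^2)\,,\qquad Dh=-\tfrac{\pi}{4}\sigma+O(\sigma^2)\,.
\end{gather}
It follows that $X(0)=-1/z$. In the numerator of $Y$, the only terms below order $\sigma^6$ are $\frac{3\pi}{16}\sigma^5$ from $V_1$ and $-\frac{3\pi}{16}\sigma^5$ from $\frac34kDh$, and they cancel. This is the purpose of $h_1$: without it, the potential would begin with $\sigma^5$ and change sign at the vacuum.

Hence $X$ and $Y$ are analytic functions of $\sigma$. In appendix \ref{app:bounds} we show that $|X|,|Y|<120$ throughout the range \eqref{range}. Since $\eta^2\le1/256$, we conclude that
\be
1+\eta^2X>\tfrac12\,,\qquad 1+\eta^2Y>\tfrac12\qquad\hbox{for}\quad 0\le\sigma\le1\,.\label{positive}
\ee

\subsection{The gauge coupling and the scalar potential}

We let $W$ depend on $\sigma$ only. By \eqref{defs} and \eqref{sources}, it must be
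\be
W(\sigma)=\frac{\pi^2z}{e^2}\,\frac{(1-\sigma^2)^3\,(1+\eta^2X)}{(\bar\alpha-\sin\bar\alpha\cos\bar\alpha)^2}\,,\qquad \bar\alpha(\sigma)=2\arccos\frac{\sigma^2}{2-\sigma^2}\,.\label{Wsol}
\ee
The denominator is analytic and positive for $0\le\sigma<1$. Near the center, $\bar\alpha=4r+O(r^3)$ is odd and analytic in $r$, so the denominator is even and has a zero of order exactly $r^6$. The factor $(1-\sigma^2)^3$ cancels this zero. Thus $W$ is analytic and strictly positive on all of $[0,1]$, in contrast to $\phi$ in \eqref{aux}. We obtain the standard normalization $W(0)=1$ by setting
\be
e^2=z-\eta^2\,.
\ee

Next we impose ${\cal E}_\alpha=0$. Let $U(\sigma)$ be the value of $\partial V/\partial\Phi^0$ on the curve $\Phi^0=c(\sigma)$, so that $\partial_\alpha V=-U\sin\alpha$ there. Using \eqref{qdef} and \eqref{insigma}, the equation becomes
\be
U=\frac{4\ve\sin\bar\alpha}{\bar\alpha-\sin\bar\alpha\cos\bar\alpha}-2\eta^2\,\frac{\sigma^2(2-\sigma^2)}{1-\sigma^2}\,\Xi\,,\label{Usol}
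\ee
where
\be
\Xi\equiv\frac{r}{\alpha'}\Big(\Box\alpha-\frac{\sin2\alpha}{r^2}\Big)=f\Big(2-\frac{(1-\sigma^2)(6-\sigma^2)}{2-\sigma^2}+\eta^2r^2k\Big)+Df-\frac{2c(\sigma)}{2-\sigma^2}\,.
\ee
At the center, the first term of \eqref{Usol} is a ratio of two odd analytic functions of $r$, both of order $r^3$. At infinity it is analytic in $\sigma$ and of order $\sigma^6$. The function $\Xi$ is analytic and vanishes at both ends, since $\Xi(1)=2-2$ and $\Xi(0)=2-3+1$. We conclude that
\be
U=\sigma^3u(\sigma)\,,
\ee
with $u$ analytic.

This rate of decay allows us to complete the square. Writing $v(\sigma)=z(1+\eta^2Y)$, we define the scalar potential as
\be
V(\sigma,\Phi^0)=\frac{\big(2\sigma^3v+u\,\delta\big)^2}{4v}+\delta^2\,,\qquad \delta=\Phi^0-c(\sigma)\,.\label{Vsol}
\ee
On the curve $\delta=0$, it satisfies $V=\bar V$ and $\partial V/\partial\Phi^0=U$. Hence the Einstein equations and ${\cal E}_\alpha=0$ hold. Since $\sigma'\neq0$ for $r>0$, the identity \eqref{bianchi} gives ${\cal E}_\sigma=0$. Therefore \eqref{gauss}, \eqref{profiles} and \eqref{Nsol} form an exact solution of the theory \eqref{action} with the couplings \eqref{Wsol} and \eqref{Vsol}. No expansion in $\eta$ has been made.

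By \eqref{positive}, $v$ and $W$ are analytic and positive on an open interval ${\cal I}\supset[0,1]$. We can choose ${\cal I}$ independently of $z$, because $1/z$ lies in a compact interval. On ${\cal I}\times S^3$ the potential is analytic and non-negative, and it vanishes only at the vacuum $\sigma=0$, $\Phi^0=-1$. To define the theory for all real $\sigma$, we replace $V$ by $\chi V+1-\chi$, and likewise for $W$. Here $0\le\chi(\sigma)\le1$ is a smooth function supported in ${\cal I}$ and equal to 1 near $[0,1]$. This preserves both the solution and the signs of the couplings.

\subsection{Regularity, horizons, mass and charge}

The function $H^2\equiv(1-f)/r^2=zh/r^2$ is positive and analytic in $r^2$. We introduce a Painlev\'e-Gullstrand time by $d\tau=dt+rH\,dr/(Nf)$, and Cartesian coordinates $\vec x=r\vec n$. After a gauge transformation, the solution reads
\be
ds^2=-N^2d\tau^2+\big(d\vec x+NH\vec x\,d\tau\big)^2\,,\qquad A=a\,d\tau\,,\qquad \vec\Phi=\frac{4\sigma^3\,\vec x}{(2-\sigma^2)^2}\,.\label{PG}
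\ee
The functions $N$, $H$, $\sigma$ and $\Phi^0$ are analytic in $r^2$, with $N>0$. The same holds for $a$, since $a'$ in \eqref{gauss} is odd and analytic. Thus every field is analytic on $\mathbb R^4$, and the equations of motion hold by continuity at the center and at the zeros of $f$. In particular, the Riemann tensor, the field strength, the scalars and all their covariant derivatives are regular at $r=0$.

In appendix \ref{app:global} we show that $f$ has exactly two zeros, both simple, and that the maximal extension is geodesically complete. The SEC is violated in the core, where $8\pi(\rho+p_r+2p_\theta)=2(\ve-\bar V)$ is negative. The violation comes from an ordinary positive scalar potential, which has no effect on propagation speeds.

To restore the scale $b$, we replace $r$ by $r/b$ in the profiles, $V$ by $V/b^2$ and $e$ by $be$, and leave the function $W$ unchanged. At large $r$ we find $-g_{tt}=1-2M/r+Q^2/r^2+O(r^{-3})$ and $\sigma\simeq b/r$, with
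\be
M=\frac{\pi zb}{8}\,,\qquad Q=e=\pm b\sqrt{z-\eta^2}\,.\label{MQ}
\ee
The ratio $|Q|/M=8\sqrt{z-\eta^2}/(\pi z)$ exceeds $1.03$ at $z=6$ and tends to zero as $z\to\infty$. Hence, for any fixed $\eta$ in \eqref{range}, every pair with $0<|Q|\le M$ is attained.

\section{Perturbations and parameters}

\subsection{Absence of ghost and gradient instabilities}\label{sec:pert}

We denote the black hole background by a bar, and impose the wave and Lorenz gauge conditions
\be
g^{\mu\nu}\big(\Gamma^\lambda_{\mu\nu}-\bar\Gamma^\lambda_{\mu\nu}\big)=0\,,\qquad g^{\mu\nu}\bar\nabla_\mu(A_\nu-\bar A_\nu)=0\,.
\ee
The right-hand sides of \eqref{eom} contain at most first derivatives of the fields. This includes the two terms $B^\mu$ and ${\cal T}_I$ that come from the winding coupling. We trace-reverse the Einstein equation, multiply the Maxwell equation by $W$, and multiply the scalar equation by $\eta^{-2}\gamma^{IJ}$. The equations for $\Psi=(g_{\mu\nu},A_\mu,\sigma,\Phi^A)$ then take the form
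\be
g^{\mu\nu}\partial_\mu\partial_\nu\Psi={\cal N}(x,\Psi,\partial\Psi)\,.\label{wave}
\ee
The function ${\cal N}$ is smooth, even at the center, because $V$, $W$ and $W^{-1}$ are smooth. The gauge conditions propagate as usual, by $\nabla_\mu B^\mu=0$ and the Bianchi identity.

A diagonal system of quasilinear wave equations with smooth coefficients has a locally well-posed Cauchy problem, whose domain of dependence is that of $g_{\mu\nu}$ \cite{ChoquetBruhat}. The principal symbol of \eqref{wave} is $g^{\mu\nu}\xi_\mu\xi_\nu$ times the identity. Thus the two graviton, two photon and four scalar modes all have
\be
c_r^2=c_\Omega^2=1
\ee
at every point.

In the quadratic action, the terms with two derivatives are the Fierz-Pauli term, the Maxwell term with coefficient $W^{-1}$, and the scalar kinetic terms with coefficient $2\eta^2$. All other terms contain at most one derivative of the perturbations. For the winding coupling this is seen after an integration by parts, which leaves terms of the form $\delta F\,\delta\varphi$ and $\bar F\,\delta\varphi\,\partial\delta\varphi$, and terms without derivatives. The kinetic coefficients lie between two positive constants on the whole black hole. There is consequently no ghost, and no kinetic term degenerates at the center as it does in NLED \cite{CapuanoLongo}.

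We can also bound the growth of perturbations without a short-wavelength approximation. The chart \eqref{PG} covers the exterior, the trapped region and the core, and its slices of constant $\tau$ are flat and spacelike. In this chart the linearization of \eqref{wave} is
\be
\bar g^{\mu\nu}\partial_\mu\partial_\nu\delta\Psi+{\cal A}^\mu\partial_\mu\delta\Psi+{\cal B}\,\delta\Psi=0\,.\label{linear}
\ee
The coefficients are independent of $\tau$. They are bounded on $\mathbb R^3$, as are the derivatives of the metric, since the background is smooth and tends to the flat vacuum together with its derivatives. Let $\partial_n=N^{-1}\partial_\tau-Hx^i\partial_i$ be the unit normal derivative, and define
\be
{\cal H}(\tau)=\int d^3x\,\Big(|\partial_n\delta\Psi|^2+|\partial_i\delta\Psi|^2+|\delta\Psi|^2\Big)\,.
\ee
The second-order part of \eqref{linear} is $-\partial_n^2+\partial_i\partial_i$. We multiply the equation by $N\partial_n\delta\Psi$ and integrate by parts. The second derivatives combine into $-\frac12d{\cal H}/d\tau$, and every remaining term is quadratic in $(\delta\Psi,\partial\delta\Psi)$ with a bounded coefficient. Hence $d{\cal H}/d\tau\le C{\cal H}$, so that
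\be
{\cal H}(\tau)\le \exp(C\tau)\,{\cal H}(0)\,,\qquad \tau\ge0\,.\label{growth}
\ee
The constant $C$ depends only on the background, and in particular not on $\ell$. This excludes the unbounded growth rates of section 2.1.

\subsection{Mass and charge as integration constants}\label{sec:threeform}

In NLED, regularity imposes a relation between the mass and the charges \cite{LiLu,Bokulic}. In our construction so far, both $M$ and $Q$ are fixed by the couplings $(e,z)$ through \eqref{MQ}. There is a standard way to turn couplings into integration constants by means of three-form potentials \cite{HT,HajianTekin}, and a three-form was used for a regular black hole in \cite{Bahamonde}. We can apply it here because, at fixed $\eta$, the functions $V$ and $W$ depend smoothly on $e\ne0$ and $z>6$.

We promote $e$ and $z$ to auxiliary scalars, with $b=|e|/\sqrt{z-\eta^2}$, and replace the last term of \eqref{action} by
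\be
\int e\,\big(dC_1+A\wedge\Phi^*\omega\big)+\int z\,dC_2\,.
\ee
This is invariant under $\delta A=d\Lambda$, $\delta C_1=-\Lambda\,\Phi^*\omega$. Varying the three-forms $C_i$ gives $de=dz=0$. Varying $e$ and $z$ expresses $dC_i$ in terms of the other fields. These equations can always be solved, since every four-form on a connected non-compact four-manifold is exact. The $C_i$ appear in no other equation, so \eqref{eom} and section \ref{sec:pert} are unchanged.

A single action therefore admits regular electric black holes for all $0<|Q|\le M$. We stress that $e$ and $z$ are constant over the whole spacetime. This device does not make regularity generic, and singular solutions such as the Schwarzschild black hole remain.

\section{A smooth resolution of the RN black hole}

The black holes of section \ref{sec:main} have scalar hair. One may ask whether the exterior can instead be exactly RN. In \cite{LiLu}, a core was attached to the RN solution with jumps in $f'''$ and in the first derivative of the field strength. Here we give a resolution in which all fields are $C^\infty$, for any $0<|Q|<M$.

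\subsection{The solution}

We drop $\sigma$ from \eqref{action}, so that $k=\alpha'^2$ and the couplings depend only on $\alpha$, and we set $e=Q$. For positive constants $(\lambda,\beta,r_c)$, we take
\be
V_f=\lambda\exp(-y)\,,\qquad \tan\frac\alpha2=\frac{r}{r_c}\exp\big(\tfrac23y\big)\,,\qquad y=\frac{\beta r^2}{r_c^2-r^2}\,,\qquad r<r_c\,,
\ee
with $V_f=0$ and $\alpha=\pi$ for $r\ge r_c$. Both profiles are $C^\infty$. Solving \eqref{jdef} for $f$ with a regular center gives
\be
f=1-\frac{4}{r^2}\int_0^r(r-x)\,x^2V_f(x)\,dx\,,\qquad r^4\ve_f=-\int_0^rx^4V_f'(x)\,dx\,.\label{fRN}
\ee
We determine $N$ from \eqref{nueq}, with $N=1$ for $r\ge r_c$. In that region the metric is exactly RN, provided that
\be
M=2\int_0^{r_c}x^2V_f\,dx\,,\qquad Q^2=4\int_0^{r_c}x^3V_f\,dx\,.\label{moments}
\ee
The ratio $Q^2/(Mr_c)$ depends only on $\beta$, and it tends to $3/2$ as $\beta\to0$. We fix $\beta$ so that this ratio exceeds 1, and solve \eqref{moments} for $r_c$ and $\lambda$. Then $r_c<Q^2/M<M<r_+$, so the core lies inside the event horizon $r_+$.

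Next we check the signs in \eqref{epseq} and \eqref{Veq}. Since $V_f$ is decreasing and $V_f''(0)<0$, equation \eqref{fRN} shows that $\ve_f/r^2$ has a positive lower bound on $[0,r_c]$. The bracket in \eqref{epseq} is even and vanishes at the center, where $j=s=\alpha'(0)^2$. It is therefore bounded by a multiple of $\ve_f$.

Near $r_c$, we have $\psi\equiv\pi-\alpha\simeq2\exp(-\frac23y)$, and each $r$-derivative brings down only powers of $y$. The brackets in \eqref{epseq} and \eqref{Veq} are at least quadratic in $\psi$ and its derivatives. They and their derivatives are thus of order $\exp(-\frac43y)$ times a power of $y$, which is negligible compared with $V_f$. The bracket in \eqref{Veq} is therefore bounded by a multiple of $V_f$ on $[0,r_c)$. It follows that $\ve\ge\frac12\ve_f$ and $\bar V\ge\frac12V_f$ for all sufficiently small $\eta$.

Since $\alpha'>0$ on $[0,r_c)$, we can invert $\alpha(r)$ and define
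\be
V(\alpha)=\bar V\ge0\,,\qquad W(\alpha)=\frac{r^4\ve}{q^2}>0\,.
\ee
These functions are even and analytic at $\alpha=0$, so they are analytic on $S^3$ away from the vacuum $\alpha=\pi$. Near the vacuum, the same estimates give
\be
V\simeq\lambda\Big(\frac{\psi}{2}\Big)^{3/2},\qquad W-1\simeq-\frac{r_c^4}{Q^2}V\,,\qquad \frac{dV}{d\alpha},\ \frac{dW}{d\alpha}=O(\psi^{1/2})\,.\label{cusp}
\ee
Hence $V$ and $W$ are $C^1$ on $S^3$, with a critical point at the vacuum. The scalar equation holds for $0<r<r_c$ by \eqref{bianchi}, and at the center by continuity. For $r\ge r_c$, each of its terms vanishes. This completes the solution.

The function $\log(r^2V_f)$ has a negative second derivative on $(0,r_c)$. Thus $(r^2f)''=2-4r^2V_f$ has at most two zeros, counted with multiplicity. As $r^2f$ has a double zero at the origin, Rolle's theorem allows $f$ at most two positive zeros. They are $r_+$ and one simple inner horizon, and the proof of geodesic completeness in appendix \ref{app:global} applies again.

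\subsection{The exterior and the vacuum}

Exterior perturbations that leave $\Phi^A$ at the vacuum obey the Einstein-Maxwell equations, under which the RN black hole is mode stable \cite{Moncrief}. If the scalar is displaced from the vacuum, \eqref{cusp} shows that the effective potential in \eqref{scalareq} changes by
\be
V+\frac{Wq^2-Q^2}{r^4}\simeq\Big(1-\frac{r_c^4}{r^4}\Big)V\,.
\ee
The vacuum is therefore a strict local minimum everywhere outside the horizon. The analysis of characteristics and kinetic terms in section \ref{sec:pert} applies throughout the core $r<r_c$. However, the scalar equation cannot be linearized at the vacuum, so we do not claim well-posedness or \eqref{growth} there.

This lack of smoothness is unavoidable for an exact RN exterior, if the hedgehog is static and the horizons are simple. For smooth couplings, the $\alpha$ equation has the form $(Nr^2f\psi')'=P(r)\psi$, with $P$ locally bounded. Suppose that $\psi=0$ for $r\ge r_0>0$. Then $\psi'=(Nr^2f)^{-1}\int_{r_0}^rP\psi\,dr$. Whether $f(r_0)\ne0$ or $r_0$ is a simple zero, this gives $\sup|\psi|\le C\epsilon\sup|\psi|$ on $[r_0-\epsilon,r_0]$. Thus $\psi$ vanishes slightly below $r_0$, and hence all the way to the center, which contradicts $\alpha(0)=0$.

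\section{Conclusions}

We have shown that a regular center, an electric charge and causal ghost-free propagation are compatible in four-dimensional Einstein gravity. Two changes to the EMS theory \eqref{aux} were needed. The scalars propagate, which places every characteristic on the metric light cone. The charge is carried by a winding current, which keeps the gauge coupling finite and nonzero at the center. The no-go results \cite{DT1,DT2,CapuanoLongo,Zhou,RussoTownsend} do not cover such theories.

The main solution is given by \eqref{profiles}, \eqref{hdef} and \eqref{Nsol}, with the couplings \eqref{Wsol} and \eqref{Vsol}. It is analytic and geodesically complete, it satisfies the DEC, and it exists for all $0<|Q|\le M$. A second construction gives a smooth solution with an exact RN exterior, at the necessary cost of couplings that are not smooth at the vacuum.

Three limitations remain. First, the couplings are engineered, and without the three-forms of section \ref{sec:threeform} we exhibit only one black hole in each theory. Second, the bound \eqref{growth} allows instabilities of finite rate, and we have not determined whether these occur, either in the core or in the hairy exterior. Third, the inner horizon has nonzero surface gravity, so mass inflation \cite{PoissonIsrael} should be expected, as for the RN black hole. Since the theory of section \ref{sec:main} has a well-posed initial value problem, the last two questions can be studied by evolving data through the center.

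\appendix
\section{Estimates and global structure}

\subsection{Bounds on $X$ and $Y$}\label{app:bounds}

We assume \eqref{range}, and write $w=\sigma^2\in[0,1]$ and $d=2-w\in[1,2]$. Then $k=w^2\kappa$, where $\kappa=1-w+16w/d^2$ satisfies $0\le\kappa-1\le15w$. We define
\be
p=\frac{16(6-w)}{d^3}-3-\tfrac12\eta^2\kappa^2\,,\qquad 8<p\le77\,.
\ee
From \eqref{jdef} and \eqref{insigma}, we obtain
\begin{gather}
\frac{j}{w^2}=\kappa-(1-w)(2+wp)\,,\qquad \frac{j+k}{w^3}=\frac{32}{d^2}-(1-w)p\,,\nn\\
\frac{j-s}{w^2(1-w)}=\Big(1+\frac{16w(3-w)}{d^4}\Big)-(2+wp)\,.
\end{gather}
Each of these is a difference of two numbers in $[0,80]$, so its modulus is at most 80. We also have $s\le16w^3$.

Since $rh_0=\int_0^rx^2(1+x^2)^{-2}dx$, we have $0\le h_0\le1-w$ and $Dh_0=w(1-w)-h_0$. Moreover, $0\le h_1\le1.2(1-w)$, and $Dh_1=\frac{3\pi}{8}\sigma^3(1-w)(5w-3)$ has modulus at most $2.4\,w(1-w)$. Thus $|h|$ and $|Dh|$ are at most $1.01(1-w)$. Bounding the four terms of $X$ in \eqref{XY} in turn gives
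\be
|X|\le7.4+80.8+12.2+\tfrac{80}{6}<120\,.
\ee

For $Y$, we make the cancellation at infinity explicit:
\be
V_1+\tfrac34kDh=\tfrac{3\pi}{32}\sigma^7(35w-25)+\tfrac34w^2\Big((\kappa-1)Dh+Dh+\tfrac\pi4\sigma\Big)\,.\label{cancel}
\ee
With $\vartheta=\arccos\sigma$, we have
\be
Dh_0+\frac\pi4\sigma=w(1-w)+\frac w2+\frac\sigma2\Big(\frac\pi2-\frac{\vartheta}{\sin\vartheta}\Big)\,,\qquad 0\le\frac\pi2-\frac{\vartheta}{\sin\vartheta}\le\arcsin\sigma\le\frac\pi2\sigma\,.
\ee
Hence $|Dh+\frac\pi4\sigma|\le2.3\,w$, and the modulus of \eqref{cancel} is at most $(7.4+13.1)w^3$. Therefore
\be
|Y|\le7.4+13.1+80.8+\tfrac{96}{6}<120\,.
\ee

\subsection{Horizons and geodesic completeness}\label{app:global}

From \eqref{hdef}, we find
\be
\frac{1}{\sigma}\frac{d}{d\sigma}(rh)'=2-4\sigma^2+\frac{3\pi}{8}\eta^2\big(-6\sigma+35\sigma^3-35\sigma^5\big)\,.
\ee
Since $\frac{3\pi}{8}\eta^2<0.005$, the right-hand side is positive on $[0,\frac12]$, strictly decreasing on $[\frac12,1]$, and negative at $\sigma=1$. Thus $(rh)''$ changes sign exactly once, from positive to negative as $r$ increases. Because $(r^2h')'=r(rh)''$, the function $r^2h'$ rises from zero and then falls monotonically to $-\pi/4$. Hence $h$ has a single critical point for $r>0$, which is a maximum. It vanishes at the center and at infinity, and
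\be
h(\sqrt3)>h_0(\sqrt3)=\frac{\pi}{6\sqrt3}-\frac18>\frac16\,.
\ee
For $z\ge6$, the function $f=1-zh$ therefore has exactly two zeros, both simple.

We build the maximal extension by attaching a Kruskal chart at every horizon \cite{Walker}. The matter fields extend with the metric, since the scalars depend only on $r$ and the angles, and $F$ is $Wq/r^2$ times the area form of the $(t,r)$ plane. A geodesic with Killing energy ${\sf E}=N^2f\dot t$ and angular momentum $L$ obeys
\be
N^2\dot r^2={\sf E}^2-N^2f\Big(\mu+\frac{L^2}{r^2}\Big)\,,\qquad \mu=0,\pm1\,.
\ee
The functions $N$, $N^{-1}$ and $f$ are bounded, and $f>0$ near the center, so $|\dot r|$ is bounded. If the affine parameter had a finite endpoint, $r$ would therefore tend to a finite limit $r_*$. There are three cases.
\begin{itemize}
\item If $f(r_*)\ne0$, then $\dot t$ is bounded. The geodesic and its tangent stay in a compact set, where we use Cartesian coordinates if $r_*=0$.
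\item If $f(r_*)=0$ and ${\sf E}\ne0$, the null coordinates $t_\pm=t\pm\int dr/(Nf)$ satisfy $\dot t_\pm=(\mu+L^2/r^2)/({\sf E}\mp N\dot r)$. One of these two derivatives is bounded, so the geodesic and its tangent stay in a compact set of an Eddington-Finkelstein chart.
\item If $f(r_*)=0$ and ${\sf E}=0$, the motion in the Kruskal plane is along a straight line through the origin. If the line is not a horizon, the geodesic reaches the bifurcation sphere with bounded velocity. If it is a horizon, the remaining Kruskal coordinate obeys a linear equation with constant coefficients.
\end{itemize}
In each case the geodesic can be continued, so the spacetime is geodesically complete.

\begin{thebibliography}{99}

\bibitem{Penrose} R.~Penrose, ``Gravitational collapse and space-time singularities,'' Phys. Rev. Lett. {\bf 14}, 57 (1965).

\bibitem{Bardeen} J.M.~Bardeen, ``Non-singular general-relativistic gravitational collapse,'' in Proceedings of GR5, Tbilisi (1968), p.~174.

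\bibitem{Hayward} S.A.~Hayward, ``Formation and evaporation of nonsingular black holes,'' Phys. Rev. Lett. {\bf 96}, 031103 (2006), arXiv:gr-qc/0506126.

\bibitem{ABG} E.~Ay\'on-Beato and A.~Garc\'\i a, ``Regular black hole in general relativity coupled to nonlinear electrodynamics,'' Phys. Rev. Lett. {\bf 80}, 5056 (1998), arXiv:gr-qc/9911046.

\bibitem{Bronnikov} K.A.~Bronnikov, ``Regular magnetic black holes and monopoles from nonlinear electrodynamics,'' Phys. Rev. D {\bf 63}, 044005 (2001), arXiv:gr-qc/0006014.

\bibitem{Dymnikova} I.~Dymnikova, ``Regular electrically charged structures in nonlinear electrodynamics coupled to general relativity,'' Class. Quant. Grav. {\bf 21}, 4417 (2004), arXiv:gr-qc/0407072.

\bibitem{FanWang} Z.Y.~Fan and X.~Wang, ``Construction of regular black holes in general relativity,'' Phys. Rev. D {\bf 94}, 124027 (2016), arXiv:1610.02636.

\bibitem{LiLu} Z.C.~Li and H.~L\"u, ``Regular electric black holes from Einstein-Maxwell-scalar gravity,'' Phys. Rev. D {\bf 110}, 104046 (2024), arXiv:2407.07952.

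\bibitem{DT1} A.~De Felice and S.~Tsujikawa, ``Instability of nonsingular black holes in nonlinear electrodynamics,'' Phys. Rev. Lett. {\bf 134}, 081401 (2025), arXiv:2410.00314.

\bibitem{DT2} A.~De Felice and S.~Tsujikawa, ``Nonsingular black holes and spherically symmetric objects in nonlinear electrodynamics with a scalar field,'' Phys. Rev. D {\bf 111}, 064051 (2025), arXiv:2412.04754.

\bibitem{Ibadov} R.~Ibadov and N.~Shukurullokhon, ``Regular magnetic black holes with anti-de Sitter cores in scalar-tensor gravity: axial stability and radial instability,'' arXiv:2610.28670.

\bibitem{CapuanoLongo} L.~Capuano and A.~Longo, ``The price of regularity: core gradient instability in nonsingular dyonic black holes,'' arXiv:2610.08909.

\bibitem{Zhou} Y.~Zhou, ``A hyperbolicity obstruction near regular charged centers,'' arXiv:2611.24634.

\bibitem{RussoTownsend} J.G.~Russo and P.K.~Townsend, ``Causality and energy conditions in nonlinear electrodynamics,'' arXiv:2404.09994; ``Black holes and causal nonlinear electrodynamics,'' arXiv:2601.07789.

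\bibitem{CaiLiYang} R.G.~Cai, L.~Li and R.Q.~Yang, ``No inner-horizon theorem for black holes with charged scalar hairs,'' JHEP {\bf 03}, 263 (2021), arXiv:2009.05520.

\bibitem{GW} J.~Goldstone and F.~Wilczek, ``Fractional quantum numbers on solitons,'' Phys. Rev. Lett. {\bf 47}, 986 (1981).

\bibitem{AdkinsNappi} G.S.~Adkins and C.R.~Nappi, ``Stabilization of chiral solitons via vector mesons,'' Phys. Lett. B {\bf 137}, 251 (1984).

\bibitem{Bahamonde} S.~Bahamonde, ``Geometrically regular black holes with hedgehog scalar hair,'' arXiv:2604.15758.

\bibitem{LueWeinberg} A.~Lue and E.J.~Weinberg, ``Magnetic monopoles near the black hole threshold,'' Phys. Rev. D {\bf 60}, 084025 (1999), arXiv:hep-th/9905223.

\bibitem{LemosZanchin} J.P.S.~Lemos and V.T.~Zanchin, ``Regular black holes: Electrically charged solutions, Reissner-Nordstr\"om outside a de Sitter core,'' Phys. Rev. D {\bf 83}, 124005 (2011), arXiv:1104.4790.

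\bibitem{ChoquetBruhat} Y.~Choquet-Bruhat, {\it General Relativity and the Einstein Equations}, Oxford University Press (2009).

\bibitem{Bokulic} A.~Bokuli\'c, T.~Juri\'c and I.~Smoli\'c, ``Conundrum of regular black holes with nonlinear electromagnetic fields,'' arXiv:2510.23711.

\bibitem{HT} M.~Henneaux and C.~Teitelboim, ``The cosmological constant and general covariance,'' Phys. Lett. B {\bf 222}, 195 (1989).

\bibitem{HajianTekin} K.~Hajian and B.~Tekin, ``Coupling constants as conserved charges in black hole thermodynamics,'' Phys. Rev. Lett. {\bf 132}, 191401 (2024), arXiv:2309.07634.

\bibitem{Moncrief} V.~Moncrief, ``Odd-parity stability of a Reissner-Nordstr\"om black hole,'' Phys. Rev. D {\bf 9}, 2707 (1974); ``Stability of Reissner-Nordstr\"om black holes,'' Phys. Rev. D {\bf 10}, 1057 (1974).

\bibitem{PoissonIsrael} E.~Poisson and W.~Israel, ``Internal structure of black holes,'' Phys. Rev. D {\bf 41}, 1796 (1990).

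\bibitem{Walker} M.~Walker, ``Block diagrams and the extension of timelike two-surfaces,'' J. Math. Phys. {\bf 11}, 2280 (1970).

\end{thebibliography}

\end{document}
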